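\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}

\title{Multipliers and the geometric field of linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If an $\F_q$-linear set of rank $k$ in $\PG(1,q^h)$ has a point $P$ of weight $k-w\geq 2$ and its remaining points have weight $w\geq 2$, then it can be defined by a vector space over a field $\F_{q^s}$ with $s\geq w$ and $s\mid k-w$. Jena and Van de Voorde proved this by projecting subgeometries, and Napolitano, Polverino, Santonastaso and Zullo found an algebraic argument for $w=2$.

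We give a three-paragraph proof for all $w$, using only elementary linear algebra. The field is the set of scalars that preserve the vectors defining $P$. A separate argument shows that this field is the maximum geometric field of linearity.
\end{abstract}

\section{Linear sets and their fields}
\subsection{Linear sets and weights}

Let $q$ be a power of the prime $p$ and let $V=\F_{q^h}^2$. We identify the points of $\PG(1,q^h)$ with the subspaces $\langle u\rangle=\F_{q^h}u$, $u\in V\setminus\{0\}$. Dimensions are taken over $\F_q$ unless another field is named. An $\F_q$-subspace $U$ of $V$ of dimension $k$ defines the {\em $\F_q$-linear set of rank $k$}
$$L_U=\{\langle u\rangle\mid u\in U\setminus\{0\}\},$$
and the {\em weight} of a point $P$ in $L_U$ is $\dim(U\cap P)$. Equivalently, the weight of $\langle u\rangle$ is the dimension of
$$T_u=\{\lambda\in\F_{q^h}\mid \lambda u\in U\}.$$
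For background and applications, see the survey \cite{survey}.

\subsection{Geometric fields of linearity}

One point set may be defined by several subspaces, and these need not be linear over the same fields. The following terminology, due to Jena and Van de Voorde \cite{JV}, takes this into account.

\begin{definition}
A subfield $\F_{q^s}$ of $\F_{q^h}$ is a {\em geometric field of linearity} of $L_U$ if $L_U=L_W$ for some $\F_{q^s}$-subspace $W$ of $V$. The largest such subfield is the {\em maximum geometric field of linearity}.
\end{definition}

\begin{example}[see \cite{JV}]
Let $h=6$ and $U=\F_{q^3}\times T$, where $T$ is a $2$-dimensional subspace of $\F_{q^3}$. The point $\langle(1,0)\rangle$ has weight $3$ and the other points of $L_U$ have weight $2$. As $\dim U=5$, the space $U$ is linear over no subfield of $\F_{q^6}$ larger than $\F_q$. Nevertheless, $L_U$ is the subline defined by $\F_{q^3}\times\F_{q^3}$, so $\F_{q^3}$ is a geometric field of linearity.
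\end{example}

\subsection{Linear sets without points of weight one}

Jena and Van de Voorde asked whether the absence of points of weight one always forces a geometric field of linearity larger than $\F_q$. Their main theorem \cite[Theorem 3.12]{JV}, stated at the end of this section, confirms this when one point has weight $k-w$ and the others have weight $w$. Their proof has two stages. For $w=2$, they view the set as a projected subgeometry and bring it to a normal form by means of reguli and Singer cycles. For larger $w$, they pass to subspaces to which the first stage applies, and then enlarge the field repeatedly, using Desarguesian subspreads, until its degree is at least $w$.

The work closest to ours is that of Napolitano, Polverino, Santonastaso and Zullo. They observed that $U$ can be written as a product $S\times T$ whenever two weights add up to the rank \cite[Proposition 3.2]{NPSZ1}. They then described the points of weight $\dim T$ by intersecting the spaces $a^{-1}S$, where $a$ runs through a basis of $T$ \cite[Theorem 3.4]{NPSZ2} (see also \cite[Section 3]{VZ}). For $\dim T=2$, this led to the following statement, which can replace the first stage of \cite{JV}.

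\begin{result}[{\cite[Corollary 3.6]{NPSZ2}}]\label{res:two}
Let $4\leq k\leq h$, let $S$ be a $(k-2)$-dimensional subspace of $\F_{q^h}$, and let $\mu\in\F_{q^h}\setminus\F_q$. Put $U=S\times(\F_q+\F_q\mu)$ and $j=\dim(S\cap\mu S)$. Then $|L_U|=q^{k-1}+q^{k-2}-q^{j+1}+1$. There are no points of weight one precisely when $j=k-2$, and in that case $\F_q(\mu)$ is a geometric field of linearity of $L_U$.
\end{result}

Csajb\'ok, Marino and Pepe treated arbitrary weights under a condition on $q$, using the Grassmann embedding of a Desarguesian spread. On the line, their theorem reads as follows.

\begin{result}[{\cite[Theorem 2]{CMP}}]\label{res:cmp}
Let $L_U\subseteq\PG(1,q^h)$ have rank $k\leq h$, where $h\leq q$. If all its points have weight at least $w\geq2$, then it has a geometric field of linearity $\F_{q^s}$ with $s\geq w$.
\end{result}

De Beule, Demuys, Polverino and Zullo \cite[Theorem 3.7]{DDPZ} added that $s$ can be chosen to divide $k-w$ if $w<k$ is the minimum weight. This recovers the theorem of \cite{JV} for $q\geq h$.

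We prove that theorem in full (see Theorem \ref{main}), without using any of the results above.

\begin{rtheorem}[Jena and Van de Voorde]
Let $L_U$ be an $\F_q$-linear set of rank $k$ in $\PG(1,q^h)$, $4\leq k\leq h$. Suppose that a point $P$ has weight $k-w\geq2$ and that every other point of $L_U$ has weight $w\geq2$. Then $L_U$ has a geometric field of linearity $\F_{q^s}$ with $s>1$, $s\mid h$, $s\mid k-w$ and $s\geq w$.
\end{rtheorem}

(The introduction of \cite{JV} gives the same statement with the names $w$ and $k-w$ interchanged.)

The decomposition of $U$, and the idea of obtaining a field from scalars that preserve one summand, are those of \cite{NPSZ1,NPSZ2}. The inclusion \eqref{key} below could also be deduced from \cite[Theorem 3.4]{NPSZ2}. Our simplification is to work with the field of {\em all} such scalars and to show directly that it contains a $w$-dimensional space. This removes the reduction to $w=2$ and the successive enlargements of the field, as well as the point counts behind Result \ref{res:two}.

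Subsections \ref{sub:field} and \ref{sub:proof} contain the whole proof. In Section \ref{sec:max} we go further and determine the maximum geometric field of linearity, which the method of \cite{JV} does not identify (see \cite[Remark 3.10]{JV}).

\section{Linear sets with one exceptional point}
\subsection{The field of multipliers}\label{sub:field}

\begin{definition}
The set of {\em multipliers} of a non-zero $\F_q$-subspace $S$ of $V$ is
$$K(S)=\{\lambda\in\F_{q^h}\mid\lambda S\subseteq S\}.$$
\end{definition}

The following fact is standard.

\begin{lemma}\label{field}
We have $K(S)=\F_{q^s}$ for some common divisor $s$ of $h$ and $\dim S$.
\end{lemma}

\begin{proof}
The set $K(S)$ contains $\F_q$ and is closed under sums and products. Being a subring of a finite field, it is a field. Both $\F_{q^h}$ and $S$ are vector spaces over it.
\end{proof}

\subsection{The proof of the main theorem}\label{sub:proof}

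The Main Theorem is a special case of the next statement, in which $w\geq 2$ gives $s>1$.

\begin{theorem}\label{main}
Let $L_U$ be an $\F_q$-linear set of rank $k$ in $\PG(1,q^h)$ and let $1\leq w<k$. Suppose that $P$ has weight $k-w$ and that every other point of $L_U$ has weight $w$. Put $S=U\cap P$. Then $K(S)=\F_{q^s}$ is a geometric field of linearity of $L_U$, and $s\mid h$, $s\mid k-w$ and $s\geq w$.
\end{theorem}

\begin{proof}
The divisibilities hold by Lemma \ref{field}. Fix $u\in U\setminus S$, so that $V=\langle u\rangle\oplus P$. The subspaces $T_uu\subseteq\langle u\rangle$ and $S\subseteq P$ of $U$ have dimensions $w$ and $k-w$, hence
\begin{equation}\label{split}
U=T_uu\oplus S.
\end{equation}

Let $v\in S$. If $\lambda\in T_{u+v}$, then $\lambda u+\lambda v\in U$, so \eqref{split} gives $\lambda\in T_u$ and $\lambda v\in S$. In particular $T_{u+v}\subseteq T_u$. Both spaces have dimension $w$, since $\langle u+v\rangle$ is a point of $L_U$ other than $P$, so they are equal. Thus $\lambda v\in S$ for all $\lambda\in T_u$ and all $v\in S$. This means that
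\begin{equation}\label{key}
T_u\subseteq K(S)=\F_{q^s},
\end{equation}
and therefore $s\geq w$.

By \eqref{split} and \eqref{key}, the $\F_{q^s}$-subspace $W=\F_{q^s}u\oplus S$ contains $U$. A vector of $W\setminus S$ has the form $\lambda u+v$ with $\lambda\in\F_{q^s}^*$ and $v\in S$. It defines the same point as $u+\lambda^{-1}v$, which lies in $u+S\subseteq U$. Hence $L_W=L_U$.
\end{proof}

\subsection{Constructing all examples}

The last paragraph of the proof also shows that
\begin{equation}\label{points}
L_U=\{P\}\cup\{\langle u+v\rangle\mid v\in S\}.
\end{equation}
Moreover, the argument can be reversed.

\begin{construction}\label{const}
Let $s\mid h$, let $P$ be a point and let $u\in V\setminus P$. Choose a non-zero $\F_{q^s}$-subspace $S$ of $P$ and an $\F_q$-subspace $T$ of $\F_{q^s}$ containing $1$. Put $U=Tu\oplus S$.
\end{construction}

\begin{proposition}\label{all}
A subspace $U$ satisfies the hypothesis of Theorem \ref{main} if and only if it arises from Construction \ref{const} with $\dim T=w$ and $\dim S=k-w$.
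\end{proposition}

\begin{proof}
Necessity follows from \eqref{split} and \eqref{key}. Conversely, in Construction \ref{const} we have $U\cap P=S$, and every point of $L_U$ other than $P$ equals $\langle u+v\rangle$ for some $v\in S$. Since $Tv\subseteq S$, we get $T_{u+v}=T$, so this point has weight $w$.
\end{proof}

\section{The maximum geometric field of linearity}\label{sec:max}
\subsection{Additive groups as linear sets}

To show that no field larger than $K(S)$ can occur, we must consider all subspaces defining $L_U$, including those that do not contain $U$. We do this by differentiating a product of linear factors, a device familiar from the direction problem \cite{ball,slopes}. Two classical facts are needed.

\begin{result}[Moore, see {\cite[Section 1.3]{goss}}]\label{moore}
In $\F_\rho[Y_1,\dots,Y_n]$ we have
$$\det\bigl(Y_j^{\rho^{i-1}}\bigr)_{1\leq i,j\leq n}=\prod(c_1Y_1+\dots+c_nY_n),$$
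where the product runs over the non-zero vectors $(c_1,\dots,c_n)\in\F_\rho^n$ whose last non-zero entry is $1$.
\end{result}

\begin{result}[{\cite[Theorem 3.52]{LN}}]\label{ore}
If $A$ is an additive subgroup of $\F_{q^h}$, then all exponents occurring in $\prod_{x\in A}(X-x)$ are powers of $p$.
\end{result}

\begin{lemma}\label{additive}
Let $A$ be an additive subgroup of $\F_{q^h}$ and let $\F_\rho$, $\rho=p^e$, be any subfield of $\F_{q^h}$. If an $\F_\rho$-subspace $W$ of $V$ satisfies
$$L_W=\{\langle(1,0)\rangle\}\cup\{\langle(x,1)\rangle\mid x\in A\},$$
then $A$ is an $\F_\rho$-subspace.
\end{lemma}

\begin{proof}
Let $(a_1,b_1),\dots,(a_n,b_n)$ be an $\F_\rho$-basis of $W$ and put
$$D(X)=\det\bigl((b_jX-a_j)^{\rho^{i-1}}\bigr)_{1\leq i,j\leq n}.$$
The entries of row $i$ are linear combinations of $1$ and $X^{\rho^{i-1}}$. So every exponent occurring in $D$ is a (possibly empty) sum of distinct powers of $\rho$, and the same follows for the derivative $D'$.

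By Result \ref{moore}, $D$ is a product of factors $bX-a$, with one non-zero vector $(a,b)$ taken from each one-dimensional $\F_\rho$-subspace of $W$. Hence $D$ is a non-zero constant times $\prod_{x\in A}(X-x)^{m_x}$, where $m_x$ counts the one-dimensional $\F_\rho$-subspaces of $W\cap\langle(x,1)\rangle$. This intersection is non-zero, so $m_x\equiv1\pmod p$. By Result \ref{ore} we may write $f(X)=\prod_{x\in A}(X-x)=\sum_i f_iX^{p^i}$. Here $f'=f_0\neq0$, because the roots of $f$ are simple. Now $D'/D=\sum_{x\in A}(X-x)^{-1}=f'/f$, that is,
\begin{equation}\label{log}
D'f=f_0D.
\end{equation}
In particular $D'\neq0$. Let $d=\deg D'$.

Suppose that $e\nmid i$. In base $p$, the digit of $p^i$ is $0$ in every exponent of $D$ and of $D'$, and so it is $1$ in $d+p^i$. Thus $X^{d+p^i}$ does not occur on the right of \eqref{log}. On the left, it can only come from a solution of $d+p^i=d'+p^j$ with $d'$ an exponent of $D'$. As $d'\leq d$, we have $j\geq i$. If $j>i$, then $d'\equiv d+p^i\pmod{p^{i+1}}$, so the digit of $p^i$ in $d'$ is $1$, which is impossible. The coefficient of $X^{d+p^i}$ on the left is therefore $f_i$ times the leading coefficient of $D'$, and we obtain $f_i=0$.

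All exponents of $f$ are thus powers of $\rho$. So $f$ is an $\F_\rho$-linear map, and $A$ is its kernel.
\end{proof}

\subsection{Determining the largest field}

\begin{theorem}\label{max}
Let $L_U$ and $S$ be as in Theorem \ref{main}. A subfield $F$ of $\F_{q^h}$ admits an $F$-subspace $W$ with $L_W=L_U$ if and only if $F\subseteq K(S)$. In particular, $K(S)$ is the maximum geometric field of linearity of $L_U$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. For necessity, choose coordinates such that $P=\langle(1,0)\rangle$ and the vector $u$ in \eqref{points} is $(0,1)$. Write $S=A\times\{0\}$. By \eqref{points}, Lemma \ref{additive} applies and gives $FA\subseteq A$, that is, $F\subseteq K(S)$.
\end{proof}

It follows that the conditions on $s$ in the Main Theorem cannot be improved.

\begin{corollary}
Let $2\leq w<k\leq h$, and let $s\geq w$ divide both $h$ and $k-w$. Then some linear set with these parameters satisfies the hypothesis of the Main Theorem and has maximum geometric field of linearity $\F_{q^s}$.
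\end{corollary}

\begin{proof}
Put $n=(k-w)/s$ and let $\F_{q^h}=\F_{q^s}(\alpha)$. As $n<h/s$, the elements $1,\alpha,\dots,\alpha^n$ are independent over $\F_{q^s}$. Let $A$ be the $\F_{q^s}$-span of $1,\alpha,\dots,\alpha^{n-1}$ and put $S=A\times\{0\}$. A non-zero $\lambda\in K(S)$ lies in $A$, so it is a polynomial in $\alpha$ over $\F_{q^s}$ of some degree $j<n$. If $j\geq1$, then $\alpha^{n-j}\in A$ and $\lambda\alpha^{n-j}\notin A$, a contradiction. Hence $K(S)=\F_{q^s}$. Now use Construction \ref{const} with $\dim T=w$, and apply Proposition \ref{all} and Theorem \ref{max}.
\end{proof}

\begin{remark}
The maximum field can be larger than the one given by Result \ref{res:two}. For $U=\F_{q^4}\times\F_{q^2}$ and $h=8$, that result yields $\F_{q^2}$, whereas $K(S)=\F_{q^4}$.
\end{remark}

\section{Conclusion}

For a linear set on a line with one point $P$ of weight $k-w$ and all other points of weight $w$, the multipliers of $U\cap P$ form a field with all the properties required in \cite{JV}. Every other geometric field of linearity is contained in it.

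\paragraph{Higher dimensions.}
The proof of Theorem \ref{main} uses the fact that $P$ is a point on a line only through the equality $V=\langle u\rangle\oplus P$. It therefore holds unchanged in $\PG(r-1,q^h)$ if $P$ is a hyperplane with $\dim(U\cap P)=k-w$ and all points of $L_U$ outside $P$ have weight $w$. No assumption is needed on the weights of the points inside $P$.

\paragraph{Arbitrary weights.}
The decomposition \eqref{split} requires two weights that add up to the rank. Our argument therefore does not answer the general question of \cite{JV} about linear sets without points of weight one. For $q\geq h$, that question is answered by Result \ref{res:cmp}.

\begin{thebibliography}{99}

\bibitem{ball} S. Ball, The number of directions determined by a function over a finite field, {\em J. Combin. Theory Ser. A} 104 (2003), 341--350.

\bibitem{slopes} A. Blokhuis, S. Ball, A.E. Brouwer, L. Storme and T. Sz\H{o}nyi, On the number of slopes of the graph of a function defined on a finite field, {\em J. Combin. Theory Ser. A} 86 (1999), 187--196.

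\bibitem{CMP} B. Csajb\'ok, G. Marino and V. Pepe, On the maximum field of linearity of linear sets, arXiv:2306.07488.

\bibitem{DDPZ} J. De Beule, L. Demuys, O. Polverino and F. Zullo, Few-weight linear sets and divisibility of rank-metric codes, arXiv:2611.08044.

\bibitem{goss} D. Goss, {\em Basic Structures of Function Field Arithmetic}, Springer, 1996.

\bibitem{JV} D. Jena and G. Van de Voorde, The geometric field of linearity of linear sets, arXiv:2109.12749.

\bibitem{LN} R. Lidl and H. Niederreiter, {\em Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{NPSZ1} V. Napolitano, O. Polverino, P. Santonastaso and F. Zullo, Linear sets on the projective line with complementary weights, arXiv:2107.10641.

\bibitem{NPSZ2} V. Napolitano, O. Polverino, P. Santonastaso and F. Zullo, Classifications and constructions of minimum size linear sets, arXiv:2201.02003.

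\bibitem{survey} O. Polverino, Linear sets in finite projective spaces, {\em Discrete Math.} 310 (2010), 3096--3107.

\bibitem{VZ} G. Van de Voorde and F. Zullo, On the weight distribution of linear sets with complementary weights and related constructions, arXiv:2511.20057.

\end{thebibliography}

\end{document}
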